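# Economies of Scale in Queues with General Job Sizes: Grand Coalitions and Duopolies

Claude

*Autonomous unpublished manuscript*

## Abstract

Larger service systems are expected to offer shorter delays at the same utilization. This has been verified for Erlang's formulas, and the game theory of server pooling rests on it. We prove it for first-come first-served queues with an arbitrary job size distribution. At fixed utilization, the waiting time in the $M/G/k$ queue decreases with $k$ in the increasing convex order, and its mean decreases strictly when job sizes have finite variance. This follows from an exact comparison that holds for every arrival sequence: a subset of the servers that receives its proportional share of the requests, chosen at random, never has a lower delay cost per request than the whole pool.

We apply the comparison to two coalition formation games with waiting customers and general job sizes. If providers have dedicated customers, the core is non-empty, and we give an allocation in it. If they compete for a fixed market, no configuration survives general blocking, duopolies survive restricted blocking, and the merge-and-split dynamics under imperfect assessment converge almost surely.

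**Keywords:** Economies of scale, $M/G/k$ queue, Resource pooling, Core, Partition form game

## 1 Introduction

Service providers pool their servers because a large system absorbs random fluctuations better than a small one. Which pools form depends on the market. When each provider has its own customers, the cost of the grand coalition can be divided so that no group wishes to leave [1, 2]. When customers move to the best service, Singhal [3, Chapter 4] and Singhal, Kavitha and Nair [4] show that the grand coalition generally breaks up, and that duopolies take its place.

The multi-server results in [2, 3, 4] depend on one inequality: at a fixed load per server, a larger pool gives better service. It is obtained from Erlang's formulas. For loss systems this costs no generality, since the blocking probability is insensitive to the job size distribution. Once customers can wait, a general distribution leaves no formula to work with. The extension to waiting customers is one of the questions left open in [3, Chapter 6].

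Classical pooling theorems do not supply the inequality. They say that dividing a system into parts cannot improve the delay averaged over all the parts. If 100 servers are divided into groups of 99 and 1, the average may be poor only because of the single server, and the theorems do not exclude that the 99 gain. Yet this is precisely the kind of deviation that decides whether a coalition is stable. To the best of our knowledge, it was not known whether the mean wait in $M/G/(k+1)$ is always at most that in $M/G/k$ at the same utilization.

We prove that it is. We compare a pool of $k+1$ servers with the $k+1$ pools obtained by leaving out one server at a time, and use the sum of their remaining costs as a potential.

### Our contributions

(i) We prove economies of scale for every job size distribution, every arrival sequence, every convex nondecreasing delay cost and every pair of pool sizes (Theorem 1). The steady-state version for $M/G/k$ is Theorem 2.

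(ii) We show that the pooling game with dedicated customers has a non-empty core for general job sizes (Theorem 3). This removes the exponential assumption from the fixed-server result of [2].

(iii) We establish the duopoly theory of [3, 4] for waiting customers with general job sizes (Theorems 4 and 5). We also prove that its dynamics converge, without the extra assumption used in [3] (Theorem 6).

### Related Literature

*Pooling and scale in queues:* Smith and Whitt [5] show that Erlang's loss and delay formulas decrease when servers and load are scaled together. They also show that combining systems with a common job size distribution is beneficial. The latter result builds on Wolff's comparison [6] of first-come first-served with other assignments of jobs to servers; see also Foss [7] and Daley [8]. It compares $k$ with multiples of $k$. For $M/M/k$ more is known, including convexity in $k$ at fixed utilization [9] and convexity in the arrival rate [10, 11].

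*Structural results for general job sizes:* Weber [12] proved that the mean wait is convex in the number of servers when the arrival stream is held fixed. This is the closest precedent for our Lemma 1(b), while Lemma 1(a) is a form of the optimality results in [7, 8]. Familiar single-server properties can fail in this setting: with two servers, the mean wait need not be convex in the service rate [13]. Hong [14] uses a leave-one-out coupling for a different purpose, to bound the mean queue length. Our inequality has the shape of Han's inequality for entropy [15].

*Pooling games:* Anily and Haviv [1] treat coalitions that act as one exponential server, and Karsten, Slikker and van Houtum [2] treat $M/M/k$ coalitions. Our core allocation prices resources in the manner of Owen [16]. The competitive model and its notions of stability are taken from [3, 4].

## 2 Model and Preliminaries

### 2.1 System model

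A *pool* consists of $k$ identical unit-speed servers and an unlimited first-come first-served queue. Job sizes are i.i.d. copies of $S\ge 0$ with $\mathbb E[S]=1$, independent of the arrivals. A request that waits for time $t$ before service incurs the *delay cost* $f(t)$, where $f:[0,\infty)\to[0,\infty)$ is convex and nondecreasing. Examples are $t$, $t^2$ and the excess $(t-d)^+$ over a deadline. We set $f(t)=f(0)$ for $t<0$, which keeps $f$ convex.

**Finite horizon:** Requests arrive at fixed epochs $0\le a_1\le\dots\le a_m$. They are partitioned into *groups*, such as the requests of one subscriber; the basic case is that of singleton groups. An initially empty pool admits each group independently with probability $p$. Let $J_k(p)\in[0,\infty]$ be the expected total delay cost of the admitted requests. Random arrival processes are covered by conditioning on the epochs.

**Steady state:** For $\lambda<k$, let $W(k,\lambda)$ be the stationary waiting time in the $M/G/k$ queue with arrival rate $\lambda$, and let $\bar W(k,\lambda)$ be its mean.

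The providers form a set $\mathcal N=\{1,\dots,n\}$, and provider $i$ owns $N_i\ge1$ servers. A coalition $C$ operates one pool with $N_C=\sum_{i\in C}N_i$ servers. We write $N=N_{\mathcal N}$. The total demand is Poisson with rate $\Lambda\in(0,N)$.

### 2.2 User behavior: Wardrop equilibrium

In the competitive model, the providers form a partition $\mathcal P$ of $\mathcal N$ and customers seek the smallest mean wait. An unused pool offers zero wait, so every pool is used. A Wardrop equilibrium is therefore a vector of rates $\lambda_C^{\mathcal P}\in(0,N_C)$ such that

$$\sum_{C\in\mathcal P}\lambda^{\mathcal P}_C=\Lambda,\qquad \bar W(N_C,\lambda_C^{\mathcal P})\ \text{ is the same for all } C\in\mathcal P. \tag{1}$$

For $1\le k<N$, let $\Psi(k)$ be the equilibrium rate per server of a $k$-server pool whose only rival has $N-k$ servers.

### 2.3 Coalition formation game: Preliminaries

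A *configuration* $(\mathcal P,\phi)$ divides each $\lambda_C^{\mathcal P}$ among the members of $C$. Write $\phi(Q)=\sum_{i\in Q}\phi_i$. The *proportional* payoffs are $\phi_i=N_i\lambda_C^{\mathcal P}/N_C$ for $i\in C$. The rate that a coalition can guarantee is $\underline\lambda_Q=\min_{\mathcal P'\ni Q}\lambda_Q^{\mathcal P'}$.

A *merger* is a union of two or more coalitions of $\mathcal P$. A *split* is a non-empty proper subset of one coalition. A configuration is *stable* if nothing blocks it, and [3, 4] consider three blocking rules.

- **GB-PA (general blocking, perfect assessment):** any $Q\notin\mathcal P$ with $\underline\lambda_Q>\phi(Q)$ blocks.
- **RB-PA (restricted blocking, perfect assessment):** the test is the same, but $Q$ must be a merger or a split.
- **RB-IA (restricted blocking, imperfect assessment):** mergers block as under RB-PA. A split $Q\subsetneq C$ blocks if
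$$\underline\lambda_Q>\frac{N_Q}{N_C}\lambda_C^{\mathcal P}\quad\text{and}\quad \lambda_Q^{\hat{\mathcal P}}>\phi(Q), \tag{2}$$
where $\hat{\mathcal P}$ is $\mathcal P$ with $C$ replaced by $Q$ and $C\setminus Q$.

## 3 Economies of Scale

### 3.1 The cost of one more request

The state $\mathbf w\in\mathbb R^k$ of a pool lists the times at which its servers finish the work already assigned to them. For a nondecreasing list of epochs $\mathbf a=(a_1,a_2,\dots)$, let $F(\mathbf w;\mathbf a)$ be the expected cost of serving the whole list from state $\mathbf w$. Let $\mathbf a'$ be the list without its first entry. Sending the first request to server $i$ costs

$$F^i(\mathbf w;\mathbf a)=f(w_i-a_1)+\mathbb E\,F\big(w_1,\dots,(w_i\vee a_1)+S,\dots,w_k;\ \mathbf a'\big). \tag{3}$$

By definition, $F(\mathbf w;\emptyset)=0$, and $F=F^i$ whenever $w_i$ is a smallest coordinate. In particular, $F$ is symmetric in $\mathbf w$. For $b\le a_1$, the marginal cost of an extra request at time $b$ is

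$$D_b(\mathbf w;\mathbf a)=F(\mathbf w;(b,\mathbf a))-F(\mathbf w;\mathbf a).$$

It includes the harm done to all later requests. We need the following properties (proof in Appendix A).

**Lemma 1.** *Let $f$ be Lipschitz.*

*(a) $F=\min_iF^i$, and $F$ is nondecreasing in $\mathbf w$.*

*(b) $F$ is supermodular in $\mathbf w$.*

*(c) $D_b$ is nondecreasing in $\mathbf w$.*

*(d) Let $f(t)=t^+$, $\epsilon>0$ and $x\le b$. If $y$ and all entries of $\mathbf u\in\mathbb R^{k-1}$ and of $\mathbf a$ are at least $b+\epsilon$, then $D_b(y,\mathbf u;\mathbf a)-D_b(x,\mathbf u;\mathbf a)\ge\epsilon$.*

### 3.2 Arbitrary arrivals

Our main result is the following (proof in Appendix A).

**Theorem 1. [Economies of scale]** *For every arrival sequence, grouping, job size distribution and delay cost, and for all $1\le j\le k$ and $p\in[0,1]$,*

$$\frac{J_k(p)}{k}\ \le\ \frac{J_j(pj/k)}{j}.$$

*Moreover, $J_k(p)$ is convex in $p$.*

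**Remarks:** (i) The smaller pool admits, on average, $j/k$ times as many requests. The theorem thus says that its cost per request is at least that of the larger pool. No stationarity or stability is assumed.

(ii) The idea of the proof is as follows. When a pool of $k+1$ servers assigns a request, $k$ of its leave-one-out pools receive it. The one that is spared lacks the earliest server, so it is the most congested. By Lemma 1(c), it is the one in which the request would cost the most. Sparing this pool is therefore cheaper than sparing a uniformly chosen one, and a uniform choice amounts to admission with probability $k/(k+1)$.

### 3.3 The $M/G/k$ queue

Letting the horizon grow gives the steady-state result (proof in Appendix A).

**Theorem 2.** *Let $k\ge1$ and $0<\rho<1$.*

*(i) For every delay cost $f$,*
$$\mathbb E f\big(W(k+1,(k+1)\rho)\big)\le \mathbb E f\big(W(k,k\rho)\big).$$

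*(ii) The cost rate $\lambda\,\mathbb Ef(W(k,\lambda))$ is convex in $\lambda\in[0,k)$.*

*(iii) If $\mathbb E[S^2]<\infty$, then $\bar W(k+1,(k+1)\rho)<\bar W(k,k\rho)<\infty$.*

Part (i) orders all moments of order at least one, and the expected excess over every deadline.

## 4 Dedicated Customers: Stability of the Grand Coalition

Suppose that provider $i$ has its own Poisson stream of rate $\lambda_i>0$, with $\sum_i\lambda_i=\Lambda$ and independent streams. Loads per server may differ across providers. Put $\lambda_C=\sum_{i\in C}\lambda_i$. Coalition $C$ bears the cost

$$c(C)=\lambda_C\,\mathbb Ef(W(N_C,\lambda_C)),$$

with $c(C)=\infty$ if $\lambda_C\ge N_C$. The core consists of the vectors $\mathbf x$ with $\sum_{i\in\mathcal N}x_i=c(\mathcal N)$ and $\sum_{i\in C}x_i\le c(C)$ for all $C$.

Let $R(\lambda)=\lambda\,\mathbb Ef(W(N,\lambda))$, and assume that $R$ is finite on $[0,N)$. This holds for the mean wait when $\mathbb E[S^2]<\infty$. We then have (proof in Appendix B):

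**Theorem 3.** *Let $\alpha$ be a subgradient of $R$ at $\Lambda$, and let $\beta=(\alpha\Lambda-R(\Lambda))/N$. Then*
$$x_i=\alpha\lambda_i-\beta N_i,\qquad i\in\mathcal N,$$
*is in the core. If $f(t)=t^+$ and $\mathbb E[S^2]<\infty$, every proper coalition pays strictly less than it would alone.*

Each provider pays the marginal cost of its traffic and receives a fixed credit for each of its servers. When all providers have the same load per server, each simply bears the delay cost of its own customers. Linear costs for servers or service time change nothing, since they add a constant to each $x_i$.

## 5 Competition for Customers: Stable Configurations

We now return to the model of Sections 2.2 and 2.3, and assume $\mathbb E[S^2]<\infty$. Theorem 2 gives the market the following structure (proof in Appendix B).

**Theorem 4.** *Every partition has a unique Wardrop equilibrium. Further:*

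*(i) A merger strictly lowers the rate of every coalition outside it.*

*(ii) For $\emptyset\ne Q\subsetneq\mathcal N$, we have $\underline\lambda_Q=N_Q\Psi(N_Q)=\Lambda-\underline\lambda_{\mathcal N\setminus Q}$.*

*(iii) $\Psi(k)-\Lambda/N$ has the sign of $k-N/2$, and $\Psi$ is strictly increasing on $1\le k\le N/2$.*

The conclusions of [3, 4] about duopolies now carry over. The arguments for parts (i) and (ii) below follow theirs (proof in Appendix B).

**Theorem 5.** *Let $n\ge3$.*

*(i) No configuration is stable under GB-PA.*

*(ii) Every configuration that is stable under RB-PA has exactly two coalitions. Under RB-IA it has at most two.*

*(iii) For $\mathcal P=\{C_1,C_2\}$ with $N_{C_1}\ge N_{C_2}$, the following are equivalent:*

- *every configuration on $\mathcal P$ is stable under RB-IA;*
- *$\mathcal P$ with proportional payoffs is stable under RB-PA;*
- *$\Psi(N_Q)\le\Psi(N_{C_1})$ for every $Q\subsetneq C_1$ with $N_Q>N/2$.*

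*At least one duopoly satisfies these conditions.*

Theorems 3 and 5 concern the same queues. The contrast between a stable grand coalition and a duopoly therefore comes from the mobility of customers, whatever the job size distribution.

## 6 Dynamic Coalition Formation Game

Consider the RB-IA dynamics of [3]. While the configuration is blocked, a blocking coalition is drawn uniformly at random and carries out its merger or split. The payoffs are then reassigned. We allow any reassignment consistent with the new partition, including one that depends on the history (proof in Appendix B).

**Theorem 6. [Convergence]** *From every initial configuration, the dynamics reach an RB-IA stable configuration almost surely. The number of steps has a geometric tail.*

**Remark:** The proof uses only the properties in Theorem 4. These also hold in the Erlang-B model, by the same proof and the scaling result of [5]. Assumption A.1 of [3, Chapter 4] is therefore not needed for convergence there.

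## 7 Summary

We proved that first-come first-served pools enjoy economies of scale for every job size distribution, under arbitrary arrivals with random admission. This made it possible to analyse pooling with waiting customers in the absence of any formula for the delay. The grand coalition is stable when customers are dedicated, and duopolies are stable under restricted blocking when customers can move.

### Future Directions

Our results do not cover balking or reneging, or non-convex criteria such as the probability of waiting. For non-Poisson input, we scale demand by random admission, and the comparison under a rescaling of time remains open. We also do not prove that the total mean queue length decreases with $k$ at fixed utilization. That stronger statement would imply the Kingman bound for $M/G/k$ conjectured by Li and Goldberg [17].

## Appendix A: Proofs of Lemma 1 and Theorems 1 and 2

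**Proof of Lemma 1:** All expectations are finite, since $f$ is Lipschitz and $\mathbb E[S]<\infty$.

*Parts (a) and (b).* We use induction on the length of $\mathbf a$. For length zero, $F=0$. For length one, $F=\min_i f(w_i-a_1)$, and a minimum of nondecreasing functions of single coordinates is nondecreasing and supermodular.

Let the length be at least two. By (3) and the induction hypothesis, each $F^i$ is nondecreasing and supermodular. This settles the case $k=1$, so let $k\ge2$. Put $b=a_1$ and $c=a_2$, and let $\mathbf a''$ be the rest of the list. Write $\mathbf w=(x,y,\mathbf z)$ and fix $\mathbf z$. With $S,S'$ independent, define

$$G(s,t)=\mathbb E\,F(s+S,\ t+S',\ \mathbf z;\ \mathbf a''),$$
$$K(x,y)=f(x-b)+f(y-c)+G(x\vee b,\ y\vee c).$$

Thus $K(x,y)$ is the cost of sending the first request to the server at $x$ and the second to the server at $y$. The function $G$ is symmetric because $S$ and $S'$ have the same law. It is nondecreasing and supermodular by induction. Hence $K$ is supermodular. Part (a) for $\mathbf a'$ gives

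$$F^1(x,y,\mathbf z;\mathbf a)\le K(x,y). \tag{4}$$

*Step 1: proof of (a).* Let $x$ be a smallest coordinate. If the first request is sent to $y$, then $x$ remains smallest, so $F^2(x,y,\mathbf z;\mathbf a)=K(y,x)$. Since $x\le y$ and $b\le c$, convexity gives

$$f(x-b)+f(y-c)\le f(y-b)+f(x-c).$$

Also, $y\vee c$ is the larger of the two numbers $y\vee b$ and $x\vee c$, while $x\vee b$ is at most the smaller. Symmetry and monotonicity of $G$ therefore give $G(x\vee b,y\vee c)\le G(y\vee b,x\vee c)$. Hence

$$F=F^1\le K(x,y)\le K(y,x)=F^2.$$

As $y$ was any other coordinate, $F=\min_iF^i$. In particular, $F$ is nondecreasing. By (4), we now have $F(x,y,\mathbf z;\mathbf a)\le K(x,y)$ for all $x,y$.

*Step 2: proof of (b).* It suffices to show that the mixed difference of $F$ over every rectangle in the $(x,y)$ plane is nonnegative. Let $\mu=\min\mathbf z$, with $\mu=\infty$ if $k=2$. Cut both sides of the rectangle at $\mu$ and at all four endpoints of the two sides. Mixed differences add over the resulting cells, and these are of two kinds.

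In a cell of the first kind, one fixed coordinate $i$ is smallest throughout. There $F=F^i$, which is supermodular.

Every other cell is a square $[x,y]^2$ with $x<y\le\mu$. At its two diagonal corners, first-come first-served may send the first two requests to the two displayed servers. Therefore

$$
\begin{aligned}
F(x,x,\mathbf z;\mathbf a)+F(y,y,\mathbf z;\mathbf a)&=K(x,x)+K(y,y)\\
&\ge K(x,y)+K(y,x)\\
&\ge F(x,y,\mathbf z;\mathbf a)+F(y,x,\mathbf z;\mathbf a).
\end{aligned}
$$

This proves (b).

*Part (c).* We again use induction on the length of $\mathbf a$. For the empty list, $D_b=f(\min\mathbf w-b)$. Otherwise put $c=a_1$. Fix $\mathbf u\in\mathbb R^{k-1}$ and let $\mu=\min\mathbf u$, with $\mu=\infty$ if $k=1$. We compare the states $(x,\mathbf u)$ and $(y,\mathbf u)$ for $x<y$. Splitting $[x,y]$ at $\mu$ leaves two cases.

*Case 1: $\mu\le x<y$.* In both states the extra request can be sent to the server at $\mu$. This changes $\mathbf u$ to the same random vector $\mathbf u^+\ge\mathbf u$. By (b),

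$$
\begin{aligned}
F(y,\mathbf u;(b,\mathbf a))-F(x,\mathbf u;(b,\mathbf a))&=\mathbb E\big[F(y,\mathbf u^+;\mathbf a)-F(x,\mathbf u^+;\mathbf a)\big]\\
&\ge F(y,\mathbf u;\mathbf a)-F(x,\mathbf u;\mathbf a),
\end{aligned}
$$

which is the required inequality.

*Case 2: $x<y\le\mu$.* The next request goes to the first server in both states. By (3),

$$D_b(y,\mathbf u;\mathbf a)-D_b(x,\mathbf u;\mathbf a)=\gamma+T_1-T_2, \tag{5}$$

where

$$
\begin{aligned}
\gamma&=[f(y-b)-f(x-b)]-[f(y-c)-f(x-c)],\\
T_1&=\mathbb E\big[F((y\vee b)+S,\mathbf u;\mathbf a)-F((x\vee b)+S,\mathbf u;\mathbf a)\big],\\
T_2&=\mathbb E\big[F((y\vee c)+S,\mathbf u;\mathbf a')-F((x\vee c)+S,\mathbf u;\mathbf a')\big].
\end{aligned}
$$

Convexity gives $\gamma\ge0$. If $y\le c$, then $T_2=0\le T_1$. If $y>c$, then $y\vee b=y\vee c=y$ and $x\vee b\le x\vee c<y$. Monotonicity of $F$ and the induction hypothesis then give

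$$T_1-T_2\ge\mathbb E\big[D_c(y+S,\mathbf u;\mathbf a')-D_c((x\vee c)+S,\mathbf u;\mathbf a')\big]\ge0.$$

*Part (d).* By (c), we may lower $y$ to $b+\epsilon$. For the empty list, the difference is then $\epsilon$. Otherwise Case 2 applies, and (5) holds with $\gamma=\epsilon$ and $T_1\ge T_2$. ■

**Proof of Theorem 1:** Every delay cost is an increasing limit of Lipschitz delay costs. By monotone convergence, we may assume that $f$ is Lipschitz.

*Step 1: singleton groups.* We compare $k+1$ servers and admission probability $p$ with $k$ servers and admission probability $q=pk/(k+1)$.

For $\mathbf v\in\mathbb R^k$, let $h_r(\mathbf v)$ be the expected cost of a $k$-server pool that starts in state $\mathbf v$ and admits each of the requests $r,\dots,m$ with probability $q$. Put $h_{m+1}=0$. Let $\Delta_r(\mathbf v)$ be the average of $D_{a_r}(\mathbf v;\cdot)$ over the random list admitted from $r+1,\dots,m$. Then

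$$h_r=h_{r+1}+q\Delta_r, \tag{6}$$

and $\Delta_r$ is symmetric and nondecreasing by Lemma 1(c).

For $\mathbf w\in\mathbb R^{k+1}$, let $\mathbf w_{-i}$ be $\mathbf w$ without coordinate $i$. Define the symmetric potential

$$H_r(\mathbf w)=\sum_{i=1}^{k+1}h_r(\mathbf w_{-i}).$$

Let $\mathbf w^{(r)}$ be the sorted state of the larger pool just before request $r$. Let $X_r$ be the cost of that request, with $X_r=0$ if it is rejected.

Condition on $\mathbf w^{(r)}=\mathbf w$. An admitted request goes to server 1, which leaves $\mathbf w_{-1}$ unchanged. For each of the $k$ indices $i\ge2$, server 1 is also an earliest server of $\mathbf w_{-i}$. So $\mathbf w_{-i}$ changes exactly as a $k$-server pool does on admitting the request, and the request has the same waiting time there. Consequently,

$$\mathbb E\big[kX_r+H_{r+1}(\mathbf w^{(r+1)})\,\big|\,\mathbf w^{(r)}=\mathbf w\big]=H_{r+1}(\mathbf w)+p\sum_{i\ge2}\Delta_r(\mathbf w_{-i}). \tag{7}$$

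By (6), $H_r(\mathbf w)=H_{r+1}(\mathbf w)+q\sum_{i\ge1}\Delta_r(\mathbf w_{-i})$. Since $p-q=p/(k+1)$, this exceeds the right side of (7) by

$$\frac{p}{k+1}\sum_{i\ge2}\big[\Delta_r(\mathbf w_{-1})-\Delta_r(\mathbf w_{-i})\big].$$

Take expectations and sum over $r$. As $H_1(\mathbf 0)=(k+1)J_k(q)$ and $H_{m+1}=0$, we obtain the identity

$$(k+1)J_k(q)-kJ_{k+1}(p)=\frac{p}{k+1}\sum_{r=1}^m\sum_{i=2}^{k+1}\mathbb E\big[\Delta_r(\mathbf w^{(r)}_{-1})-\Delta_r(\mathbf w^{(r)}_{-i})\big]. \tag{8}$$

Up to the order of coordinates, $\mathbf w_{-1}$ is obtained from $\mathbf w_{-i}$ by raising $w_1$ to $w_i$. Every term on the right of (8) is therefore nonnegative. This proves the inequality for consecutive sizes, and iteration proves it for all $j\le k$.

*Step 2: convexity.* Fix the number of servers. For $B\subseteq\{1,\dots,m\}$, let $g(B)$ be the expected cost when exactly the requests in $B$ are admitted. For $s\notin B$,

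$$g(B\cup\{s\})-g(B)=\mathbb E\,D_{a_s}\big(\mathbf w;(a_t)_{t\in B,\,t>s}\big),$$

where $\mathbf w$ is the state left by the requests of $B$ that precede $s$.

Attach a job size to each request. Serving a request can only raise the sorted state, and it preserves the coordinatewise order between two sorted states. Adding a request $r<s$ to $B$ therefore raises $\mathbf w$ on every sample path. By Lemma 1(c), it cannot lower the displayed difference. This covers every pair of requests, so $g$ is a supermodular set function. It remains supermodular as a function of the set of admitted groups.

Now give each group its own admission probability. The expected cost is affine in each probability, and its mixed second derivatives are nonnegative. It is therefore convex along the diagonal, which proves that $J_k$ is convex.

*Step 3: general groups.* Put $\theta=j/k$ and condition on the set $B$ admitted by the $k$-server pool. The input of the $j$-server pool can be generated by keeping each group of $B$ with probability $\theta$.

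Fix one group and all the decisions outside it. If the requests of this group were kept independently with probability $\theta$, the expected cost would be convex in $\theta$, by Step 2. It would thus lie below its chord over $[0,1]$. The chord is the expected cost of keeping or dropping the group as a whole.

Applying this to each group in turn, the cost of the $j$-server pool is at least its cost under independent admission of the requests in $B$. By Step 1 with $p=1$, the latter is at least $\theta$ times the cost of serving $B$ on $k$ servers. Averaging over $B$ completes the proof. ■

**Proof of Theorem 2:** Take singleton groups, and let $a_1,\dots,a_m$ be the first $m$ points of a Poisson process of rate $\lambda_0$. Suppose that $p\lambda_0<k$.

Treat a rejected request as a job of size zero. The sorted vectors of residual work seen at the epochs are then those of an initially empty $GI/GI/k$ queue with utilization below one. By Kiefer and Wolfowitz [18], they increase stochastically to a proper limit. Poisson arrivals see time averages [19], so the smallest coordinate of this limit has the law of $W(k,p\lambda_0)$. Admission of a request is independent of the state that it sees. Monotone convergence now gives

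$$\lim_{m\to\infty}\frac1m\,\mathbb E[J_k(p)]=p\,\mathbb Ef\big(W(k,p\lambda_0)\big), \tag{9}$$

where the expectation on the left is over the epochs.

For (i), apply Theorem 1 and (9) with $\lambda_0=(k+1)\rho$, using $p=1$ for the larger pool. For (ii), take $\lambda_0=k$ and note that a limit of convex functions is convex.

For (iii), part (i) and the Pollaczek–Khinchine formula give

$$\bar W(k,k\rho)\le\bar W(1,\rho)=\frac{\rho\,\mathbb E[S^2]}{2(1-\rho)}<\infty. \tag{10}$$

Choose $\epsilon>0$ with $\mathbb P(S\ge2\epsilon)>0$. In the $M/G/(k+1)$ queue with arrival rate $(k+1)\rho$, let $E_r$ be the event that:

- request $r$ finds one server idle;
- each of the other $k$ servers has residual work at least $\epsilon$;
- $a_{r+1}-a_r\ge\epsilon$.

On $E_r$, each of the $k$ differences indexed by $r$ in (8) is at least $\epsilon$, by Lemma 1(d). Take $p=1$ in (8), divide by $km$ and use (9). This yields

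$$\bar W(k,k\rho)-\bar W(k+1,(k+1)\rho)\ \ge\ \frac{\epsilon}{k+1}\,\liminf_{r\to\infty}\mathbb P(E_r).$$

The residual work vectors are tight, and the gaps between arrivals are exponential. So the probability that a request finds the system empty is bounded below, uniformly in its index. Suppose that request $r-k$ finds it empty. Then $E_r$ occurs if requests $r-k,\dots,r-1$ have sizes at least $2\epsilon$, $a_r-a_{r-k}<\epsilon$, and $a_{r+1}-a_r\ge\epsilon$. This event is independent of the state seen by request $r-k$, and it has a fixed positive probability. The lower limit is therefore positive. ■

## Appendix B: Rest of the Proofs

**Proof of Theorem 3:** By Theorem 2(ii), $R$ is convex, so $\alpha$ exists. The choice of $\beta$ gives $\sum_ix_i=R(\Lambda)=c(\mathcal N)$.

Consider a coalition $C$ with $\lambda_C<N_C$, since the others have infinite cost. Put $\theta=N_C/N$. Theorem 2(i) and the subgradient inequality give

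$$c(C)\ \ge\ \theta R(\lambda_C/\theta)\ \ge\ \theta R(\Lambda)+\alpha(\lambda_C-\theta\Lambda)\ =\ \alpha\lambda_C-\beta N_C.$$

For the mean wait and $C\ne\mathcal N$, the first inequality is strict by Theorem 2(iii). ■

**Proof of Theorem 4:** We first show that $\bar W(k,\cdot)$ is an increasing homeomorphism from $(0,k)$ onto $(0,\infty)$.

It is positive and finite by Theorem 2(iii), and it tends to zero at $0$ by (10). The function $\lambda\bar W(k,\lambda)$ is convex and vanishes at $0$. Hence $\bar W(k,\cdot)$ is continuous and nondecreasing. If it took the same value at $\lambda_1<\lambda_2$, convexity would make it constant on $(0,\lambda_2]$, contradicting its limit at $0$. Finally, it diverges as $\lambda\uparrow k$, by Brumelle's bound [20]:

$$\bar W(k,\lambda)\ge\frac{\mathbb E[S^2]}{2}\Big(\frac1{k-\lambda}-1\Big).$$

For $\omega>0$, define $\ell(k,\omega)\in(0,1)$ by $\bar W(k,k\ell(k,\omega))=\omega$. In $\omega$, this function increases continuously and strictly from $0$ to $1$. It is strictly increasing in $k$ by Theorem 2(iii). Condition (1) becomes

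$$\sum_{C\in\mathcal P}N_C\,\ell(N_C,\omega)=\Lambda, \tag{11}$$

which has a unique solution $\omega$.

(i) A merger strictly raises the left side of (11) at every $\omega$. It therefore lowers the equilibrium value of $\omega$, and with it the rate of each coalition outside the merger.

(ii) By (i), the worst partition for $Q$ is $\{Q,\mathcal N\setminus Q\}$. The two rates in this partition sum to $\Lambda$.

(iii) Let $\omega_k$ be the equilibrium wait for pool sizes $k$ and $N-k$. Then $\Psi(k)=\ell(k,\omega_k)$ and $\Psi(N-k)=\ell(N-k,\omega_k)$. Their average, weighted by pool size, is $\Lambda/N$. This gives the claim about the sign.

Next suppose that $j<k\le N/2$ and $\Psi(j)\ge\Psi(k)$. Then $\ell(j,\omega_j)\ge\ell(k,\omega_k)>\ell(j,\omega_k)$, so $\omega_j>\omega_k$. It follows that $\Psi(N-j)>\Psi(N-k)\ge\Psi(k)$. Therefore

$$
\begin{aligned}
\Lambda=j\Psi(j)+(N-j)\Psi(N-j)&>j\Psi(k)+(N-j)\Psi(N-k)\\
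&\ge k\Psi(k)+(N-k)\Psi(N-k)=\Lambda,
\end{aligned}
$$

a contradiction. ■

**Proof of Theorem 5:** If $|\mathcal P|\ge3$, the merger of all but one of its coalitions blocks under every rule and for all payoffs, by Theorem 4(i) and (ii).

(i) Suppose that $|\mathcal P|\le2$, and choose $C\in\mathcal P$ with at least two members. For $i\in C$, neither $\{i\}$ nor $\mathcal N\setminus\{i\}$ belongs to $\mathcal P$. If none of these coalitions blocks, Theorem 4(ii) forces $\phi_i=\underline\lambda_{\{i\}}$ for all $i\in C$.

Dissolve $C$ into singletons. The resulting partition $\mathcal P'$ has at least three coalitions. By Theorem 4(i),

$$\phi(C)=\sum_{i\in C}\underline\lambda_{\{i\}}<\sum_{i\in C}\lambda^{\mathcal P'}_{\{i\}}\le\lambda_C^{\mathcal P}=\phi(C),$$

a contradiction.

(ii) Partitions with three or more coalitions were excluded above. At the grand coalition, RB-PA coincides with GB-PA, so (i) applies.

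(iii) The merger of $C_1$ and $C_2$ gains nothing. A split $Q\subsetneq C$ satisfies the first condition in (2) exactly when $\Psi(N_Q)>\Psi(N_C)$. By Theorem 4(iii), this is impossible if $N_Q\le N/2$. Hence

$$\text{every split that blocks a duopoly under RB-IA has } Q\subsetneq C_1 \text{ and } N_Q>N/2. \tag{12}$$

Under proportional payoffs, the first condition in (2) is the RB-PA test. It also implies the second condition, because $\lambda_Q^{\hat{\mathcal P}}\ge\underline\lambda_Q$. The three statements are therefore equivalent.

For existence, let $C_1$ be minimal under inclusion subject to $N_{C_1}>N/2$. It is a proper subset of $\mathcal N$ because $n\ge3$, and the third statement holds vacuously. ■

**Proof of Theorem 6:** From a partition with at least three coalitions, one blocking merger leads to a duopoly, whatever the payoffs. From a blocked grand coalition, every move leads to a duopoly.

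Consider a blocked duopoly $\{C_1,C_2\}$ with $N_{C_1}\ge N_{C_2}$. By (12), the next move is a split $Q\subsetneq C_1$ with $N_Q>N/2$. The merger of $C_1\setminus Q$ and $C_2$ then blocks, whatever the new payoffs. If it is chosen, we reach a duopoly whose larger side $Q$ has fewer members than $C_1$. This can happen at most $n-2$ times in succession.

So, after any history, the dynamics stop within $2n$ steps provided that the indicated mergers are chosen. Each such choice has conditional probability at least $2^{-n}$. The probability of not having stopped after $2nt$ steps is therefore at most $(1-2^{-2n^2})^t$, for every integer $t\ge 1$. ■
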